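# Solution formula and generic global existence for the $N$-component Fokas–Lenells equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Cauchy problem for the $N$-component Fokas–Lenells (FL) equations with an arbitrary Hermitian coupling matrix $A$. The known multi-soliton formula covers reflectionless data and presupposes that a certain matrix is invertible. We first derive a formula for the solution with any initial datum in $H^1(\mathbb R)$, in terms of one scalar linear integral equation. The lifespan is the first zero of its Fredholm determinant. We then show that such zeros occur if and only if $A$ is indefinite, and that the data producing them form a set of codimension exactly one. In particular, for every $A$ the solution is global for a dense $G_\delta$ set of data of unrestricted size, and almost surely for every nondegenerate Gaussian measure on $H^1$.

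## 1. Introduction

The FL equation is an integrable generalization of the nonlinear Schrödinger equation and a model for short optical pulses [1, 2]. Its vector version was introduced by Guo and Ling [3], and many soliton solutions were found in [4, 5]. Xun and Tian [6] used the Riemann–Hilbert approach to obtain a multi-soliton formula for any number of components and any Hermitian coupling. They assume zero reflection, simple eigenvalues, and invertibility of the matrix in their formula. Müller-Hoissen and Ye [7] constructed a Darboux transformation for matrix FL equations, which again holds where a certain matrix is invertible.

For the scalar Cauchy problem, Cheng and Fan [8] proved global existence in the presence of solitons. Li, Cheng and Fan [9] removed all spectral assumptions for data in $H^3\cap H^{2,1}$. Their proof uses a vanishing lemma that rests on positivity. This positivity is lost when the coupling has both signs, and we know of no earlier large-data theory in that case.

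Several classical ideas enter our method. Passing to the inverse Laplace transform of a Weyl function is the idea of Simon's $A$-function [10, 11]. Recovering a potential from an integral equation on a growing interval goes back to Krein (see [12]). Sakhnovich [13] used Weyl functions to solve Goursat problems. Our dimension count is suggested by the Birkhoff strata of loop groups [14] and by the von Neumann–Wigner rule [15]. None of the results of these works is needed in the proofs.

We consider the system of [6],
$$u_{xt}-3u+i(u_xu^\dagger Au+uu^\dagger Au_x)=0,\qquad u\in\mathbb C^N,\quad A=A^\dagger .$$
Write $v^\sharp=v^\dagger A$. After rescaling $t$ and $A$ by positive constants, the problem is
$$u_{xt}=u-i\,(u^\sharp u\,u_x+u\,u^\sharp u_x),\qquad u(\cdot,0)=u_0\in H^1(\mathbb R;\mathbb C^N).\tag{1.1}$$
A solution is a distributional solution that is continuous in time with values in $H^1$. The reflection $(x,t)\mapsto(-x,-t)$ replaces $A$ by $-A$, so it suffices to treat $t\ge0$.

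We replace the soliton formula by one that holds for every $H^1$ datum, and we settle its invertibility hypothesis. The main result concerns indefinite $A$. There are then smooth data that blow up, and a curve of data cannot always be perturbed so as to avoid blow-up. Nevertheless, almost every datum, however large, gives a global solution. The reason is that a singularity imposes three independent real conditions, while space-time has only two dimensions.

In Section 2 we derive the solution formula and identify the lifespan. In Section 3 we treat in turn semidefinite $A$, generic data for arbitrary $A$, and exceptional data for indefinite $A$. Conclusions are given in Section 4.

## 2. Spectral problem and solution formula

Equation (1.1) is the compatibility condition of
$$\psi_x=-iu_x^\sharp\chi,\quad \chi_x=\frac{\chi+u_x\psi}{s},\qquad \psi_t=iu^\sharp u\,\psi-isu^\sharp\chi,\quad \chi_t=(s-iuu^\sharp)\chi-u\psi .$$
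Put $p=u_0'$. At $t=0$ the ratio $m=\chi/\psi$ satisfies $m_x=(m+p)/s+im\,p^\sharp m$. Writing $m$ as the Laplace transform in $a$ of a function $\varphi(x,a)$ leads to
$$\varphi_x=p+V\varphi+i\varphi*(p^\sharp\varphi),\qquad \varphi(x,0)=u_0(x).\tag{2.1}$$
Here $Vg(a)=\int_0^ag$, and $*$ is convolution over $[0,a]$. The Lax pair only motivates (2.1), and everything below is proved directly. A prime on a function of $a$ means $\partial_a$, and $\langle f,g\rangle=\int f^\dagger g$.

**The direct problem.** Fix $T>0$ and let $E(r)=e^{-rV}$. On $(0,t)$ we have $2\operatorname{Re}\langle g,Vg\rangle=|Vg(t)|^2$. Hence
$$\|E(r)g\|_{L^2(0,t)}\le\|g\|_{L^2(0,t)},\qquad \int_0^\infty|VE(r)g(t)|^2dr\le\|g\|^2_{L^2(0,t)} .\tag{2.2}$$
Thus $\|E(r)Vg\|$ is nonincreasing and square integrable in $r$. Since $V$ has dense range, $E(r)\to0$ strongly as $r\to\infty$. By reflection, so does $E(r)^*$.

The solution of $w_x=Vw+VF$ that vanishes at $x=+\infty$ is
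$$JF(x)=-\int_x^\infty VE(x'-x)F(x')\,dx' .$$
Let $\|g\|_\kappa=\|e^{-\kappa a}g\|_{L^2(0,T)}$. Give the space $X=C_0(\mathbb R_x;H^1(0,T))\cap C([0,T]_a;L^2(\mathbb R_x))$ the norm
$$\sup_x\big(|\varphi(x,0)|+\|\varphi'(x,\cdot)\|_\kappa\big)+\Big(\kappa\!\int\|\varphi(x,\cdot)\|_\kappa^2dx\Big)^{1/2}+\sup_ae^{-\kappa a}\|\varphi(\cdot,a)\|_{L^2}.$$
Integrating the squared bounds in (2.2) against $e^{-2\kappa t}dt$ and using Minkowski's inequality gives
$$\|JF\|_X\le3\int\|F(x)\|_\kappa\,dx .\tag{2.3}$$

The linear equation $\varphi^0_x=p+V\varphi^0$ is solved by $\varphi^0(\cdot,a)=e^{a\partial_x^{-1}}u_0$, the Fourier multiplier $e^{-ia/\xi}$. It preserves the $L^2_x$ norm. Plancherel's theorem in the variable $1/\xi$ gives $\int_{\mathbb R}|\partial_a\varphi^0(x,a)|^2da=\|u_0\|_{L^2}^2$ for every $x$. So $\|\varphi^0\|_X\le C\|u_0\|_{H^1}$, uniformly in $\kappa$. The continuity and decay required in $X$ follow by density, from $\hat u_0\in C_c^\infty(\mathbb R\setminus\{0\})$ and from $F=\chi(x)Vg$ with $\chi\in C_c$.

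Equation (2.1) now reads
$$\varphi=\varphi^0+iJ\,\partial_a\big(\varphi*(p^\sharp\varphi)\big).$$
Since $\partial_a(\varphi*g)=\varphi(0)g+\varphi'*g$, Young's inequality and (2.3) bound this bilinear term on $X$ with constant $C_T\kappa^{-1/2}\|p\|_{L^2}$. For large $\kappa$ the map is therefore a contraction on a ball, uniformly for bounded data, and it is a real polynomial in $(u_0,\varphi)$. The norm of a fixed element of $X$ stays bounded as $\kappa\to\infty$, so uniqueness holds in all of $X$.

If $u_0\in C_c^\infty$, then $\varphi=0$ for large $x$, and (2.1) is an ordinary differential equation in $H^n(0,T)$. The bound $\|\varphi*g\|_{H^n}\le C\|\varphi\|_{H^n}\|g\|_{H^{n-1}}$ gives global solvability for every $n$ by induction. We have proved the following.

**Theorem 2.1.** *For every $u_0\in H^1$ and $T>0$, equation (2.1) has a unique solution $\varphi\in X$. The map $u_0\mapsto\varphi$ is $C^1$, and $\varphi(x,\cdot)$ depends only on $u_0|_{[x,\infty)}$. For bounded sets of data, $\|\varphi_x\|_{H^1(0,T)}\le C(1+|p(x)|)$. If $u_0\in C_c^\infty$, then $\varphi$ is smooth.*

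**The inverse problem.** Fix $x$, and write $\varphi=\varphi(x,\cdot)$. On the interval $(0,t)$ define
$$Dy=\partial_a(\varphi*y)=\varphi(0)y+\varphi'*y,\qquad G=D^*AD,\qquad L=\partial_a+iG,$$
where $y$ is scalar and
$$(D^*Z)(a)=\varphi(0)^\dagger Z(a)+\int_a^t\varphi'(b-a)^\dagger Z(b)\,db .$$
Both $D$ and $D^*$ are bounded on $L^2$ and $L^\infty$ by $C\|\varphi\|_{H^1}$. Since $G$ is self-adjoint,
$$\langle g,Lf\rangle+\langle Lg,f\rangle=[\bar gf]_0^t .\tag{2.4}$$

Let $\tau(x,t)=\det_2(I+iVG)$ be the Hilbert–Schmidt regularized determinant. Rescaling $(0,t)$ to $(0,1)$ shows that $VG$ depends continuously on $(\varphi,t)\in H^1(0,T)\times[0,T]$. So $\tau$ is continuous, $\tau(x,0)=1$, and $\tau\to1$ as $|x|\to\infty$, uniformly for $t\le T$. It vanishes exactly when the finite-dimensional space
$$\mathcal N=\{f\in H^1(0,t):Lf=0,\ f(0)=0\}$$
is nonzero.

By (2.4), every $f\in\mathcal N$ also has $f(t)=0$. Put $n_f=\int_0^tDf$. Since $V$ commutes with $D$ and $VDf=n_f-V^*Df$, we get
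$$LVf=f+V^*f'+iD^*An_f=iD^*An_f .$$
Pairing with $f$ gives the first assertion below:
$$n_f^\dagger An_f=0\ \text{ for all }f\in\mathcal N;\qquad\text{if }An_f=0\text{ for all }f\in\mathcal N,\text{ then }\mathcal N=0 .\tag{2.5}$$
For the second, $\mathcal N$ would be invariant under $V$, which has no eigenvectors.

Where $\tau\ne0$, define $u$ by
$$\boxed{\ y+iVD^*AD\,y=1\ \text{ on }(0,t),\qquad u(x,t)=(Dy)(t).\ }\tag{2.6}$$
Equivalently, $Ly=0$ and $y(0)=1$. Clearly $u(x,0)=u_0(x)$.

**Verification of the equation.** Suppose first that $u_0\in C_c^\infty$. Put $z=Dy$ and $\theta=y(t)$, so that $|\theta|=1$ by (2.4). For constants $\alpha\in\mathbb C$ and $c\in\mathbb C^N$, let $k$ solve
$$k'+iD^*A\zeta=\alpha,\qquad \zeta=Dk+c,\qquad k(0)=0 .\tag{2.7}$$
Differentiating in $t$ at fixed $a$ gives
$$L\partial_ty=-i\varphi'(t-a)^\dagger Au,\qquad L\partial_tk=-i\varphi'(t-a)^\dagger A\zeta(t).\tag{2.8}$$
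Pair the first equation with $y$. By (2.4), $\bar\theta\,(\partial_ty)(t)=-i(u-\varphi(0)\theta)^\dagger Au$. Since $y'(t)=-i\varphi(0)^\dagger Au$, it follows that
$$\frac{d\theta}{dt}=-iu^\sharp u\,\theta .\tag{2.9}$$

The operator $\nabla=\partial_t+\partial_a$ commutes with $D^*$, and it commutes with $D$ on functions vanishing at $a=0$. Hence $L\nabla k=0$, and so
$$\nabla k=k'(0)y,\qquad\nabla\zeta=k'(0)z .\tag{2.10}$$
To find $k'(0)$, subtract $\langle Ly,k'\rangle=0$ from $\langle y',k'+iD^*A\zeta\rangle=\alpha(\bar\theta-1)$. Using $Dy'=z'-\varphi'$ and $Dk'=\zeta'$, we obtain
$$i[z^\dagger A\zeta]_0^t-i\langle\varphi',A\zeta\rangle=\alpha(\bar\theta-1).$$
As $z(0)=\varphi(0)$ and $k'(0)=\alpha-i(D^*A\zeta)(0)$, this yields
$$k'(0)=\alpha\bar\theta-iu^\sharp\zeta(t),\qquad \frac{d}{dt}\zeta(t)=\big(\alpha\bar\theta-iu^\sharp\zeta(t)\big)u .\tag{2.11}$$

Next we differentiate in $x$. By (2.1), $D_x=p+VD+iVD(p^\sharp D)$. With $D^*Az=iy'$ and $V^*y'=\theta-y$, this gives
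$$D_x^*Az=p^\sharp z+i(\theta-y)+D^*\big(Ap\,(\theta-y)\big),\qquad D^*AD_xy=D^*(Ap\,y)+GVy+iGV(p^\sharp z).$$
Therefore
$$Ly_x=-iG_xy=-LV(y+ip^\sharp z)+\theta\,(1-iD^*Ap).$$
So $y_x=-V(y+ip^\sharp z)+\theta k$, where $k$ solves (2.7) with $(\alpha,c)=(1,p)$. It follows that $z_x=py+\theta Dk$, and at $a=t$,
$$u_x=\theta\,\zeta(t).\tag{2.12}$$
Differentiating (2.12) by means of (2.9) and (2.11) gives exactly (1.1).

For general $u_0$, approximate by $C_c^\infty$ data. On $\{\tau\ne0\}$ the functions $u$ converge locally uniformly. The right side of (2.12) is affine in $p(x)$ with locally uniformly convergent coefficients, so it converges in $L^2_{\rm loc}$. Thus (1.1) and (2.12) persist.

**Existence and uniqueness in $H^1$.** Let
$$T_+=\inf\{t>0:\tau(x,t)=0\text{ for some }x\}\in(0,\infty].$$
The infimum is attained when it is finite. For $T<T_+$, the operators $(I+iVG)^{-1}$ are uniformly bounded on $\mathbb R\times[0,T]$, because $\{\varphi(x,\cdot)\}\cup\{0\}$ is compact in $H^1(0,T)$. We have
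$$u=\varphi(x,t)+(\varphi*y')(t),\qquad u_x=\theta\big(p+(\varphi*k')(t)\big),$$
with $|y'|\le C$ and $|k'|\le C(1+|p|)$. Hence $|u-\varphi(x,t)|$ and $|u_x|$ are bounded by $C(|p(x)|+\|\varphi(x,\cdot)\|_{L^2})$, which lies in $L^2_x$. Dominated convergence gives $u\in C([0,T];H^1)$. The same formulas and Theorem 2.1 give continuous dependence on $u_0$.

For uniqueness, let $w$ be the difference of two solutions on $[0,\delta]$ with the same data, and let $F$ be the difference of their cubic terms. Then $w=JF$, with $t$ in place of $a$. Any solution has $u_{xt}\in C_tL^2_x$, hence $u_x\in L^2_xL^\infty_t$. Put $d=\|w\|_{L^\infty_tL^2_x}+\|w_x\|_{L^2_xL^\infty_t}$. By (2.2) and Hölder's inequality,
$$\|w\|_{L^\infty_tL^2_x}\le\|F\|_{L^1_xL^2_t}\le C\delta^{1/2}d,\qquad \|w_x\|_{L^2_xL^\infty_t}\le\|w+F\|_{L^1_tL^2_x}\le C\delta d .$$
So $d=0$ for small $\delta$, and uniqueness follows by iteration.

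**Zeros of $\tau$ are true singularities.** Let $t_*$ be the first zero of $\tau(x,\cdot)$, and suppose that $\int_0^{t_*}|u(x,t)|^2dt<\infty$. Let $k_c$ and $\zeta_c$ solve (2.7) with $\alpha=0$, and define the matrix $M$ by $Mc=\zeta_c(t)$. By (2.11), $M_t=-iuu^\sharp M$ with $M(0)=I$. So $M$ and $M^{-1}$ are bounded.

Put $Y(t)=\|y\|_\infty$ and $K(t)=\sup_{|c|\le1}\|k_c\|_\infty$. Integrating (2.10) from $a=0$ gives
$$K(t)\le C\int_0^t|u|\,Y .$$
By (2.8) and (2.10), $\partial_ty=k_c'(0)y-k_c'$ with $c=M^{-1}u$. Also $\|k_c'\|_\infty\le C(1+K)|c|$. Integrating from $t=a$, where $|y|=1$, gives
$$Y(t)\le1+C\int_0^t\big(|u|^2Y+|u|(1+K)\big).$$
These inequalities are derived for smooth data and pass to the limit on compact subintervals of $[0,t_*)$. By Gronwall's inequality, $K$ is bounded.

A subsequence of the $k_c$ therefore converges, as $t\uparrow t_*$, to a solution of $Lk=-iD^*Ac$, $k(0)=0$ on $(0,t_*)$. Pairing with $f\in\mathcal N$ gives $n_f^\dagger Ac=0$ for all $c$. By (2.5), $\mathcal N=0$, which is a contradiction. We collect these results in the following theorem.

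**Theorem 2.2.** *Let $A$ be any Hermitian matrix and let $u_0\in H^1$.*

1. *Formula (2.6) defines a continuous distributional solution of (1.1) on $\{\tau\ne0\}$.*
2. *It is the unique solution in $C([0,T_+);H^1)$. For each $T$, the set of data with $T_+>T$ is open, and the solution map from this set to $C([0,T];H^1)$ is continuous.*
3. *If $T_+<\infty$, there is a point $x_*$ with $\int_0^{T_+}|u(x_*,t)|^2dt=\infty$. Thus $T_+$ is the exact lifespan.*

By uniqueness, every multi-soliton solution that lies in $C([0,T];H^1)$ is a special case of (2.6).

## 3. Global and singular solutions

Let $\mathcal B\subset H^1$ be the set of data whose solution fails to exist for all $t\in\mathbb R$.

### 3.1. Case 1: semidefinite coupling

If $A$ is semidefinite, then $n_f^\dagger An_f=0$ forces $An_f=0$. By (2.5), $\tau$ has no zeros. We record this by-product to complete the classification.

**Theorem 3.1.** *If $A$ is semidefinite, then $\mathcal B=\emptyset$.*

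### 3.2. Case 2: generic data for arbitrary coupling

Suppose that $\tau(x,t)=0$, and choose $f\in\mathcal N\setminus\{0\}$. The operator $L:H^1(0,t)\to L^2(0,t)$ has index one, and its cokernel is $\mathcal N$ by (2.4). So $\dim\ker L=\dim\mathcal N+1$, and there is $h$ with $Lh=0$ and $h(0)=1$.

A variation $\delta\varphi$ produces $\delta G=\delta D^*AD+D^*A\,\delta D$. The three conditions imposed by the singularity are the components of
$$\Lambda(\delta\varphi)=\big(\langle f,\delta Gf\rangle,\ \langle h,\delta Gf\rangle\big)\in\mathbb R\times\mathbb C .$$
We show that they are independent, first as functions of $\delta\varphi$ and then as functions of the initial datum.

**Step 1: independence in $\varphi$.** A nontrivial real combination of the components of $\Lambda$ has the form $\operatorname{Re}\langle g,\delta Gf\rangle$, where $g=\alpha f+\beta h$ and $0\neq(\alpha,\beta)\in\mathbb R\times\mathbb C$.

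Extend all functions on $(0,t)$ by zero. Let $\partial$ be the distributional derivative on $\mathbb R$, while a prime still denotes the derivative inside $(0,t)$. Write $Z_g$ for the extension of $Dg$, and put
$$[v,w](c)=\int v(a)^\dagger w(a-c)\,da,\qquad \Gamma=[AZ_f,g]+[AZ_g,f].$$
The bracket corresponds to $\hat v^\dagger\hat w$ under the Fourier transform, and $\frac d{dc}[v,w]=[\partial v,w]=-[v,\partial w]$. The row vector $\Gamma$ is Lipschitz and vanishes for $c\ge t$. Hence
$$\operatorname{Re}\langle g,\delta Gf\rangle=\operatorname{Re}\Big(\Gamma(0)\delta\varphi(0)+\int_0^t\Gamma\,\delta\varphi'\Big)=-\operatorname{Re}\int_0^t\Gamma'\,\delta\varphi .\tag{3.1}$$
We claim that $\Gamma\not\equiv0$ on $[0,t]$. Suppose, on the contrary, that $\Gamma(c)=0$ for all $c\ge0$.

The operator $D$ is convolution with the measure $d\varphi=\varphi(0)\delta_0+\varphi'\,da$, and it commutes with right shifts. So for $g_1,g_2\in\ker L$, pairing $Lg_1=0$ with a shift of $g_2$ gives
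$$[g_1',g_2](c)=i\,[Z_{g_1},AZ_{g_2}](c),\qquad c\ge0 .\tag{3.2}$$
Integrate $\Gamma(c+b)=0$ against $d\varphi(b)$ and use (3.2). This gives $[f',g]+[g',f]=0$ for $c\ge0$.

Let $\mu=g'+g(0)\delta_0$, which equals $\partial g$ on $(-\infty,t)$. Since $f$ vanishes at both ends of $(0,t)$, the last identity says that
$$\Pi=[\mu,f]-[f,\mu]$$
vanishes for $c>0$. But $\Pi(-c)=-\overline{\Pi(c)}$, so $\Pi\equiv0$. The entire function $\hat f$ has only isolated zeros, and therefore $\rho=\hat\mu/\hat f$ is real almost everywhere on $\mathbb R$.

Now consider the bounded function
$$\Delta=[A\,\partial Z_g,f]-[AZ_f,\mu].$$
For $c>0$ it equals $\Gamma'=0$. For $c<0$ the shifted second arguments are supported in $(-\infty,t)$, where $Z_f=d\varphi*f$ and $\partial Z_g=d\varphi*\mu$. Hence $\Delta(c)=\int d\varphi(b)^\dagger A\,\Pi(c-b)=0$ there as well. Taking Fourier transforms gives
$$i\xi A\hat Z_g=\rho\,A\hat Z_f .\tag{3.3}$$

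Finally, take $g_1=g_2=g$ in (3.2) and differentiate. This gives $[\mu,\mu]=i[Z_g,A\,\partial Z_g]$ for $c>0$. Both sides have real Fourier transforms, so they agree for $c<0$ too. The left side is an integrable function plus $|g(0)|^2\delta_0$, and the right side is a bounded function. Therefore
$$|\hat\mu|^2-|g(0)|^2=-\xi\,\hat Z_g^\dagger A\hat Z_g .\tag{3.4}$$
This identity holds for every element of $\ker L$. For $f$ it reads $\hat Z_f^\dagger A\hat Z_f=-\xi|\hat f|^2$. Then (3.3) gives
$$\xi^2\hat Z_g^\dagger A\hat Z_g=\rho^2\hat Z_f^\dagger A\hat Z_f=-\xi|\hat\mu|^2 .$$
Comparison with (3.4) shows that $\beta=g(0)=0$. So $g=\alpha f$ and $\rho=i\alpha\xi$, which is real only if $\alpha=0$. This contradiction proves the claim.

By (3.1), every nontrivial combination of the components of $\Lambda$ therefore equals $\operatorname{Re}\langle\lambda_0,\delta\varphi\rangle$ for some nonzero $\lambda_0\in L^2(0,t;\mathbb C^N)$.

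**Step 2: independence in the initial datum.** Suppose that $\operatorname{Re}\langle\lambda_0,\delta\varphi(x,\cdot)\rangle=0$ for all variations $\delta u_0\in C_c^\infty$. The linearization of (2.1) is
$$\delta\varphi_x=(V+B)\delta\varphi+\delta p+i\varphi*(\delta p^\sharp\varphi),\qquad Bw=iw*(p^\sharp\varphi)+i\varphi*(p^\sharp w),$$
and $\delta\varphi$ vanishes to the right of the support of $\delta u_0$. All norms in this step are taken in $L^2(0,t)$. The norm $\|B\|\le C|p|\,\|\varphi\|$ is integrable in $x$.

For $x'\ge x$, solve $\lambda_{x'}=-(V+B)^*\lambda$ with $\lambda(x)=\lambda_0$. Then
$$\langle\lambda_0,\delta\varphi(x,\cdot)\rangle=-\int_x^\infty\big\langle\lambda,\ \delta p+i\varphi*(\delta p^\sharp\varphi)\big\rangle\,dx' .$$
On $(x,\infty)$ the function $\delta p$ is an arbitrary test function. Hence $\operatorname{Re}\langle\lambda,c+i\varphi*(c^\sharp\varphi)\rangle=0$ for all $c\in\mathbb C^N$ and all $x'>x$. Choosing $c=\int_0^t\lambda$ gives $|\int_0^t\lambda|\le C\|\varphi\|^2\|\lambda\|$. Consequently
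$$\Big|\frac{d}{dx'}\|\lambda\|^2\Big|=\Big|\,\big|{\textstyle\int_0^t}\lambda\big|^2+2\operatorname{Re}\langle\lambda,B\lambda\rangle\Big|\le C\big(\|\varphi\|^4+\|B\|\big)\|\lambda\|^2 .$$
The coefficient is integrable, so $\|\lambda\|$ stays between two positive constants.

On the other hand,
$$\lambda(x')=E(x'-x)^*\lambda_0-\int_x^{x'}E(x'-r)^*B(r)^*\lambda(r)\,dr .$$
This tends to zero as $x'\to\infty$, by dominated convergence and the strong decay of $E^*$. We have reached a contradiction. Hence
$$\delta u_0\longmapsto\Lambda\big(\delta\varphi(x,\cdot)\big)\quad\text{maps }H^1\text{ onto }\mathbb R\times\mathbb C .\tag{3.5}$$

**Step 3: elimination of $x$ and $t$.** Let $\mathcal Z$ be the set of all tuples $(u_0,x,t,f,h)$ as above with $\|f\|_{L^2}=1$. Give it the metric of $H^1\times\mathbb R^2\times L^2(0,\infty)^2$. By Theorem 2.2, its projection to $H^1$ is the set of data with $T_+<\infty$.

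Fix a dense real subspace $\mathcal D\subset H^1$, a base tuple, and a number $T$ larger than its time coordinate. By (3.5), there is a three-dimensional real subspace $W\subset\mathcal D$ on which the map (3.5) of the base tuple is an isomorphism. Let $U$ be a small closed ball of $\mathcal Z$ about the base tuple. Below, $o(1)$ tends to zero with its radius.

On $U$, the equations $Lf=Lh=0$ bound $f$ and $h$ in $C^1$. By the Arzelà–Ascoli theorem, the projection of $U$ to $H^1$ is closed.

Take two tuples in $U$, with data $u_1,u_2$ and corresponding indices on the other entries. Let $\varphi_j$ be the function $\varphi(x_j,\cdot)$ belonging to $u_j$. Form $G_j$ and $L_j$ from $\varphi_j$ on $(0,t_0)$, where $t_0=\min(t_1,t_2)$. The formula for $D^*$ shows that $L_jf_j$ and $L_jh_j$ are $O(|t_1-t_2|)$ in $L^1(0,t_0)$. Also $f_1(t_0)=O(|t_1-t_2|)$. For $g=f_2$ and $g=h_2$, identity (2.4) gives
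$$i\langle g,(G_1-G_2)f_1\rangle=\langle g,L_1f_1\rangle+\langle L_2g,f_1\rangle-\overline{g(t_0)}f_1(t_0)=O(|t_1-t_2|).$$
Since $G_1-G_2=(D_1-D_2)^*AD_1+D_2^*A(D_1-D_2)$, it follows that
$$|\Lambda(\varphi_1-\varphi_2)|\le C|t_1-t_2|+o(1)\|\varphi_1-\varphi_2\|_{H^1(0,T)},\tag{3.6}$$
where $\Lambda$ belongs to the base tuple.

Suppose now that $u_1,u_2\in v+W$, where $v$ is a fixed datum in the projection of $U$. With a basis $w_1,w_2,w_3$ of $W$, put
$$\nu(x)=\int_0^x\Big(1+|v'|+\sum_j|w_j'|\Big).$$
By Theorem 2.1,
$$\varphi_1-\varphi_2=\delta\varphi+o(1)\|u_1-u_2\|_{H^1}+O\big(|\nu(x_1)-\nu(x_2)|\big)\quad\text{in }H^1(0,T),$$
where $\delta\varphi$ is the variation at the base tuple in the direction $u_1-u_2$. Insert this in (3.6). For $U$ small enough, the choice of $W$ gives
$$\|u_1-u_2\|_{H^1}\le C\big(|t_1-t_2|+|\nu(x_1)-\nu(x_2)|\big).$$
So the projection of $U$ meets $v+W$ in a Lipschitz image of a bounded subset of the $(\nu,t)$-plane. Countably many such balls cover the separable space $\mathcal Z$. Negative times are handled by reflection.

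Each of the resulting closed sets $\mathcal B_n$ is Lebesgue null in every translate of its subspace $W_n$. In particular, it is nowhere dense.

Let $\mathbb P$ be a nondegenerate Gaussian measure on $H^1$, and take $\mathcal D$ to be its Cameron–Martin space. By Fubini's theorem, $\int_{W_n}\mathbb P(\mathcal B_n-w)\,dw=0$. Since $\mathbb P$ is quasi-invariant under $W_n$, it follows that $\mathbb P(\mathcal B_n)=0$. Together with Baire's theorem, this proves our main result.

**Theorem 3.2.** *Let $A$ be any Hermitian matrix. Then $\mathcal B$ is a countable union of closed sets $\mathcal B_n$ with the following property. There is a three-dimensional real subspace $W_n$ such that $\mathcal B_n$ meets every translate of $W_n$ in a Lipschitz image of a bounded planar set. Consequently:*

1. *For every $T$, the data whose solutions exist on $[-T,T]$ form an open dense subset of $H^1$.*
2. *The data with global solutions form a dense $G_\delta$ subset of $H^1$.*
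3. *For every nondegenerate Gaussian measure on $H^1$, the solution is global almost surely.*

Formula (2.6) depends continuously on the datum. Hence, if a singular datum is approximated in $H^1$ by global ones, their solutions converge to (2.6) locally uniformly on $\{\tau\neq0\}$, even beyond the blow-up time.

### 3.3. Case 3: exceptional data for indefinite coupling

We now show that the codimension in Theorem 3.2 cannot be increased. Let $A$ be indefinite. Choose vectors with $e_1^\sharp e_1=e_2^\sharp e_2=0$ and $e_1^\sharp e_2=1$, and take $T=2$.

**A model family.** For real $\varepsilon$, put
$$Q(t)=it+t(t-1)(2t-1)+3\varepsilon t(1-t),\qquad q=Q',\qquad S(t)=\int_0^tq\bar Q .$$
Note that $\operatorname{Re}S=|Q|^2/2$. Let $H$ be convolution with $q$, and let $P=I+i\sigma H$ with $\sigma$ real. This Volterra operator is invertible. Define
$$\varphi^{\sigma,\varepsilon}=(P^{-1}q)\,e_1-\sigma\big((I+\tfrac{i\sigma}2H)P^{-1}1\big)\,e_2 .$$
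Convolution operators commute, and differentiation in $\sigma$ gives
$$\partial_\sigma\varphi=-e_2-i\varphi*(e_2^\sharp\varphi),\qquad\varphi^{0,\varepsilon}=qe_1 .\tag{3.7}$$

Form $L$ from $\varphi^{\sigma,\varepsilon}$ on $(0,t)$. Write $y=P\eta$ and $w=H\eta$. Then $Dy=w'e_1-\sigma(\eta+\frac{i\sigma}2w)e_2$. With $D_q=\partial_aH$, we find
$$P^*Ly=\eta'-i\sigma(H^*\eta'+D_q^*\eta)+\tfrac{\sigma^2}2(H^*w'+D_q^*w).$$
Integration by parts gives $H^*F'+D_q^*F=F(t)r_0$, where $r_0(a)=\overline{q(t-a)}$. Hence
$$P^*Ly=\eta'-\big(i\sigma\eta(t)-\tfrac{\sigma^2}2w(t)\big)r_0 .\tag{3.8}$$

Put $r=(P^*)^{-1}r_0$, and consider the following Fredholm problem of index zero for $(y,\gamma)\in H^1(0,t)\times\mathbb C$:
$$Ly=\gamma r,\qquad y(0)=0,\qquad\langle r,y\rangle=1 .\tag{3.9}$$
By (3.8), $\eta'=br_0$ for a constant $b$. Then $\eta(t)=b\bar Q$ and $\langle r,y\rangle=w(t)=b\bar S$. So (3.9) is uniquely solvable when $S(t)\ne0$, and
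$$y(t)=\frac{\bar Q}{\bar S}+i\sigma,\qquad\gamma=\frac{1-i\sigma\bar Q}{\bar S}+\frac{\sigma^2}2 .$$

Define $\Theta(\sigma,t,\varepsilon)=(y(t),\operatorname{Im}\gamma)\in\mathbb C\times\mathbb R$. At $(2,1,0)$ we have $Q=i$ and $S=\frac12$, so $\Theta=0$. At that point $dQ=(1+i)dt$ and $d\operatorname{Im}S=d\varepsilon-dt$. It follows that
$$d\big(y(t)\big)=(4\,d\varepsilon-2\,dt)+i(2\,dt+d\sigma),\qquad d\operatorname{Im}\gamma=-4\,d\varepsilon .$$
The Jacobian is nonzero. Thus $\Theta$ has Brouwer degree $\pm1$ on a small closed ball $\mathcal K$ centered at $(2,1,0)$.

**Persistence of the singularity.** Replace $\varphi^{\sigma,\varepsilon}$ by any continuous family that is uniformly close to it in $H^1(0,2)$, and keep the same $r$. After rescaling to $(0,1)$, problem (3.9) is perturbed by operators of small norm. It therefore remains uniquely solvable on $\mathcal K$. The new map $\Theta$ is continuous and uniformly close to the old one, so it has a zero in $\mathcal K$.

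For any $\varphi$, identity (2.4) applied to (3.9) gives $2\operatorname{Re}\gamma=|y(t)|^2$. At a zero of $\Theta$ we thus have $\gamma=0$, and $y$ is a nonzero element of $\mathcal N$.

**Realization by initial data.** Consider the scalar linear map
$$v\mapsto\big(e^{a\partial_x^{-1}}v\big)(0)=(2\pi)^{-1/2}\int e^{-ia/\xi}\hat v(\xi)\,d\xi .$$
It is continuous from $H^1(\mathbb R)$ to $H^1(0,2)$. Its range is dense, because it contains the restrictions of all functions whose Fourier transform lies in $C_c^\infty(\mathbb R\setminus\{0\})$. Since $q$ is affine in $\varepsilon$, we can choose $v_\varepsilon\in C_c^\infty$, affine in $\varepsilon$, whose image is as close to $q$ as we wish for $|\varepsilon|\le1$. For small $\delta>0$, put
$$u_0^\varepsilon(x)=v_\varepsilon(x)e_1\quad(x\ge0),\qquad u_0^\varepsilon(x)=v_\varepsilon(0)e_1+\frac x\delta\,e_2\quad(-3\delta\le x\le0).$$
Extend this to the left as a compactly supported $H^1$ function, affine in $\varepsilon$.

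For $x\ge0$ the nonlinear term in (2.1) vanishes, since $e_1^\sharp e_1=0$. So $\varphi(0,\cdot)$ is close to $qe_1$. In the variable $\sigma=-x/\delta\in[0,3]$, equation (2.1) is the differential equation in (3.7) with the additional term $-\delta V\varphi$. By continuous dependence for ordinary differential equations in $H^1(0,2)$, the family $\varphi(-\delta\sigma,\cdot)$ is as close to $\varphi^{\sigma,\varepsilon}$ as we wish.

Fix $v_\varepsilon$ and $\delta$ accordingly. By Theorem 2.1, this closeness survives small $H^1$ perturbations of the path $\varepsilon\mapsto u_0^\varepsilon$. In particular, we may replace the path by a segment in $C_c^\infty$. Every nearby path then contains a datum for which $\tau$ has a zero with $t<2$, and Theorem 2.2 gives the following.

**Theorem 3.3.** *Let $A$ be indefinite. There is a line segment of $C_c^\infty$ data such that every continuous path sufficiently close to it, uniformly in $H^1$, contains a datum with $T_+<2$.*

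By Theorem 3.2, such paths exist with both endpoints global. The set $\mathcal B$ thus blocks curves of data stably, which no submanifold of codimension two or more can do. In this sense its codimension is exactly one.

## 4. Conclusions

For every $N$ and every Hermitian $A$, formula (2.6) extends the reflectionless formula of [6] to all $H^1$ data, with no spectral or smallness assumption. Its range of validity is known exactly: the solution lives until the first zero of $\tau$ and becomes unbounded there. Such zeros never occur for semidefinite $A$. For indefinite $A$ they occur on a nonempty set of data of codimension one, and almost every solution is global. The precise blow-up profile and the long-time behavior for indefinite $A$ are not treated here.
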